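# Short intervals with a given number of primes: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freiberg proved that, for fixed $\lambda>0$ and $m\ge 0$, the interval $(n,n+\lambda\log n]$ contains exactly $m$ primes for at least $x^{1-o(1)}$ integers $n\le x$. We give a short proof, which also improves the $o(1)$. Prime-free intervals recur with a period $Q=x^{o(1)}$, so every cluster of primes lies within distance $Q$ of one. Hence the large-gap construction and the Maynard–Tao sieve never have to be combined. We prove both ingredients, assuming nothing deeper than the classical Bombieri–Vinogradov theorem.

## 1. Introduction

Fix a real number $\lambda>0$ and an integer $m\ge0$, and put
$$
f(n)=\pi(n+\lambda\log n)-\pi(n),\qquad N(x)=\#\{n\le x: f(n)=m\}.
$$
We write $\log_j$ for the $j$-fold iterated logarithm, $p$ for a prime, and $\omega(n)$ for the number of distinct prime factors of $n$.

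### Previous results

It is conjectured that $N(x)\sim x\lambda^me^{-\lambda}/m!$. Gallagher [6] deduced this from a uniform prime tuples conjecture. Unconditionally, Freiberg [4, Theorem 1.1] proved that, for all $\lambda$ and $m$ and all large $x$,
$$
N(x)\ge x^{1-\varepsilon(x)},\qquad \varepsilon(x)=(\log_4x)^2/\log_3x .
$$

Stronger bounds are known in special cases. When $\lambda$ is small in terms of $m$, Mastrostefano [7, 8] proved $N(x)\gg x/\log x$ and then $N(x)\gg x$, and Sono [14] gave an explicit version for large $m$. When $m=0$, the bound $N(x)\gg x$ follows from the main theorem of the recent preprint [11]. For unrestricted $\lambda$ and $m$, I know of no proof other than Freiberg's and of no better bound. See also the recent account in [5, §1].

### What is new

**Theorem.** *There is an absolute constant $C$ such that, for every $\lambda>0$, every integer $m\ge0$, and all $x$ sufficiently large in terms of $\lambda$ and $m$,*
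$$
N(x)\ge x^{1-C\lambda(\log_3x)^2/\log_2x}.
$$

This contains Freiberg's theorem, with a smaller $\varepsilon(x)$. The main contribution is the simpler proof.

Freiberg builds a cluster of primes with a prime-free interval immediately beside it, and slides a window from one to the other. To make the two adjacent, he runs Maynard's sieve inside an Erdős–Rankin progression of large modulus. This requires three things:

1. An Erdős–Rankin construction that avoids an exceptional prime and leaves exactly an admissible tuple, in prescribed positions [1, Lemma 5.2].
2. A Bombieri–Vinogradov theorem for multiples of that large modulus [4, Lemma 3.2 and §4]. Its proof uses the explicit formula, a zero-density estimate, a zero-free region for smooth moduli, and the removal of an exceptional character.
3. A version of Maynard's theorem that is uniform in the coefficients of the linear forms [10, Theorem 3.1].

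We keep Freiberg's sliding window. The new observation is that adjacency is unnecessary: the window may slide a distance $x^{o(1)}$, and we need no information about the primes it passes. Item 2 then disappears. Items 1 and 3 reduce to the following two known facts, which are independent of each other.

**Lemma A (prime-free intervals recur).** *For every large integer $H$ there are integers $a$ and $Q\ge1$, with*
$$
\log Q\ll H(\log_2H)^2/\log H,
$$
*such that $(n,n+H]$ contains no prime whenever $n\ge H$ and $n\equiv a\pmod Q$.*

**Lemma B (clusters are common).** *For every $m\ge0$ there are constants $D,c>0$ such that, for all large $X$, at least $X^{1-c/\log_2X}$ integers $n\in[X,2X]$ satisfy $\pi(n+D)-\pi(n)\ge m$.*

Lemma A is a crude form of the construction of Westzynthius, Erdős and Rankin [15, 3, 13]. We prove it in §3.

Lemma B is a weak form of a theorem of Maynard [10, Theorem 3.2]: for $X,D\ge1$ there are $\gg Xe^{-\sqrt{\log X}}$ integers $n\in[X,2X]$ with $\pi(n+D)-\pi(n)\gg\log D$. If Maynard's work is taken as known, as it is in [4], then §§2–3 are the entire proof. So that no work is hidden in this citation, the appendix proves Lemma B directly.

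## 2. Proof of the theorem

Let $x$ be large. Take $a$ and $Q$ from Lemma A with $H=\lceil\lambda\log x\rceil$. Then
$$
\log Q\ll\lambda\log x\,\frac{(\log_3x)^2}{\log_2x}, \tag{1}
$$
and in particular $Q\le x/3$. The function $f$ has three properties.

* **(i)** $f(n+1)\ge f(n)-1$, because $n+1$ is the only integer that can leave the window.
* **(ii)** $f(n)=0$ for all $n\in[x/3,x]$ with $n\equiv a\pmod Q$, by Lemma A.
* **(iii)** $f(n)\ge m$ for at least $(x/3)^{1-c/\log_2(x/3)}$ integers $n\in[x/3,2x/3]$, by Lemma B, because $\lambda\log(x/3)\ge D$.

For each $n$ in (iii), let $n^*$ be the least integer $\ge n$ with $f(n^*)\le m$. By (ii), it exists and satisfies $n\le n^*<n+Q\le x$.

We have $f(n^*)=m$. This is clear if $n^*=n$. Otherwise $f(n^*-1)\ge m+1$, and (i) gives $f(n^*)\ge m$.

The map $n\mapsto n^*$ is at most $Q$-to-one, so
$$
N(x)\ge Q^{-1}(x/3)^{1-c/\log_2(x/3)}.
$$
Together with (1), this proves the theorem. ∎

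**Remark.** In (iii) one may instead use Maynard's theorem as quoted above, with $D=\lambda\log(x/3)$. The same argument then gives the theorem uniformly for $0\le m\le c_0\log_2x$, where $c_0>0$ is absolute and $x$ is large in terms of $\lambda$.

## 3. Proof of Lemma A

We use only the estimates of Chebyshev and Mertens. Put
$$
y=H/\log H,\qquad z=H^{1/(4\log_2H)},
$$
so that $z<y$. In three steps we cover $\{1,\dots,H\}$ by residue classes $r_p\bmod p$, for distinct primes $p\le H$.

**Step 1.** Take $r_p=0$ for $z<p\le y$. An uncovered integer either has a prime factor greater than $y$, or has no prime factor greater than $z$. The number of the first kind is at most
$$
\sum_{s<\log H}\pi(H/s)\ll \frac{H\log_2H}{\log H}.
$$
For the second kind we use Rankin's trick. Let $\sigma=1-1/\log z$. Then $\sigma\ge2/3$, and $p^{-\sigma}\le e/p$ for $p\le z$. So their number is at most
$$
H^\sigma\prod_{p\le z}(1-p^{-\sigma})^{-1}
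\ll \frac{H}{(\log H)^4}\exp\Big(\sum_{p\le z}\frac ep\Big)\ll\frac H{\log H}.
$$

**Step 2.** For each $p\le z$ in turn, choose a class $r_p$ containing at least a proportion $1/p$ of the integers still uncovered. Since $\prod_{p\le z}(1-1/p)\ll1/\log z$, the number left is
$$
T\ll \frac{H\log_2H}{\log H\,\log z}\ll\frac{H(\log_2H)^2}{(\log H)^2}.
$$

**Step 3.** There are $\gg H/\log H$ primes in $(y,H]$, and this is more than $T$. Cover each remaining integer with its own prime from this range.

Let $Q$ be the product of the primes used. Then
$$
\log Q\le\sum_{p\le y}\log p+T\log H\ll \frac{H(\log_2H)^2}{\log H}.
$$
Choose $a\equiv-r_p\pmod p$ for all $p\mid Q$. If $n\equiv a\pmod Q$, then each of $n+1,\dots,n+H$ has a prime factor at most $H$. If also $n\ge H$, they are all composite. ∎

## Appendix. A direct proof of Lemma B

This is the sieve of Maynard [9] and Tao (see [12]), arranged for one fixed tuple and with no attempt at good constants. We write the weights in Selberg's diagonal form, that is, in terms of normalized Ramanujan sums.

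Besides the prime number theorem and standard elementary estimates, we use only the Bombieri–Vinogradov theorem [2, Ch. 28], in the following form. Put $\Pi=\pi(2X)-\pi(X)$ and
$$
E(r)=1+\max_{(b,r)=1}\Big|\pi(2X;r,b)-\pi(X;r,b)-\frac{\Pi}{\varphi(r)}\Big|.
$$
Then, for every fixed $A$,
$$
\sum_{r\le X^{0.45}}E(r)\ll_A X(\log X)^{-A}. \tag{BV}
$$

Lemma B is trivial for $m=0$, so let $m\ge1$.

### The weights

Put $M=240m$, $\alpha=(1-e^{-M})/M$ and $\beta=(e^M-1)/M$. Let $g(t)=1/(t\sqrt M)$ on $[\alpha,\beta]$, and $g=0$ elsewhere. Since $\beta/\alpha=e^M$ and $1/\alpha-1/\beta=M$,
$$
\int g(t)^2\,dt=\int t\,g(t)^2\,dt=1,\qquad \int g(t)\,dt=\sqrt M .
$$
Let $k=\lceil\beta\rceil$ and $G(t_1,\dots,t_k)=g(t_1)\cdots g(t_k)\,\mathbf 1_{t_1+\dots+t_k\le3k}$. Then
$$
I:=\int G^2\le1,\qquad J:=\int\Big(\int G\,dt_k\Big)^2dt_1\cdots dt_{k-1}\ge \frac M2. \tag{2}
$$
Indeed, the inner integral equals $\sqrt M\prod_{i<k}g(t_i)$ when $t_1+\dots+t_{k-1}\le2k$. By Markov's inequality, this event has probability at least $1/2$ for the density $\prod_{i<k}g(t_i)^2$.

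Let $w\ge k$ be an integer, to be fixed in terms of $m$, and let $X$ be large in terms of $m$ and $w$. Implied constants may depend on $m$ but not on $w$, and $o(1)$ refers to $X\to\infty$. Put
$$
W=\prod_{p\le w}p,\quad R=X^{1/5},\quad P=\prod_{w<p\le R}p,\quad L=\prod_{p\mid P}\Big(1+\frac1p\Big),\quad u=\frac{\log R}{3k}.
$$
Let $\mathbf d$ and $\mathbf e$ range over all $k$-tuples of divisors of $P$. Define
$$
\xi_{p,i}(n)=\frac1p-\mathbf 1_{p\mid n+iW},\qquad
\psi_{\mathbf d}=\prod_{i=1}^k\prod_{p\mid d_i}\xi_{p,i},
$$
$$
y_{\mathbf d}=G\Big(\frac{\log d_1}u,\dots,\frac{\log d_k}u\Big),\qquad
F=\sum_{\mathbf d}y_{\mathbf d}\psi_{\mathbf d}.
$$
Note that $y_{\mathbf d}\ll1$, and that $y_{\mathbf d}=0$ unless $d_1\cdots d_k\le R$.

Let $\mathcal N$ be the set of $n\in(X,2X]$ with $n\equiv1\pmod W$. We compare
$$
S_0=\sum_{n\in\mathcal N}F(n)^2
\qquad\text{and}\qquad
S_j=\sum_{\substack{n\in\mathcal N\\ n+jW\text{ prime}}}F(n)^2\quad(1\le j\le k).
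$$

### Step 1: passing to averages modulo $P$

Let $\mathbb E_0$ be the mean over all classes $n\bmod P$. For $1\le j\le k$, let $\mathbb E_j$ be the mean over the classes with $(n+jW,P)=1$. We claim that
$$
S_0=\frac XW\,\mathbb E_0F^2+O(X),\qquad
S_j=\frac{\Pi}{\varphi(W)}\,\mathbb E_jF^2+O(X)\quad(1\le j\le k). \tag{3}
$$

Expand $F^2$. A term $\psi_{\mathbf d}\psi_{\mathbf e}$ with $y_{\mathbf d}y_{\mathbf e}\ne0$ has period $q=\operatorname{lcm}(d_1,\dots,d_k,e_1,\dots,e_k)\le R^2$. Its absolute values over one period sum to at most $2^{\omega(q)}$, because $|\xi_{p,i}|\le1$ and $\sum_{b\bmod p}|\xi_{p,i}(b)|<2$. Each $q$ arises from at most $4^{k\omega(q)}$ pairs $(\mathbf d,\mathbf e)$.

A class $b\bmod q$ contains $X/(qW)+O(1)$ members of $\mathcal N$. The number of these with $n+jW$ prime is $0$ if $(b+jW,q)>1$, and is $\Pi/(\varphi(q)\varphi(W))+O(E(qW))$ otherwise.

This gives the main terms in (3). With $B=2\cdot4^k$, the errors are
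$$
\ll\sum_{q\mid P,\ q\le R^2}B^{\omega(q)}E(qW)
\ll\Big(X\prod_{p\le R}\Big(1+\frac{B^2}{p-1}\Big)\Big)^{1/2}\Big(\sum_{q\le R^2}E(qW)\Big)^{1/2}\ll X .
$$
Here we used Cauchy–Schwarz, the trivial bound $E(qW)\ll X/\varphi(q)$, and (BV) with $A=B^2$.

### Step 2: near-orthogonality

Put $k_0=k$, and $k_j=k+1$ for $1\le j\le k$. Define
$$
K_0(\mathbf d,\mathbf e)=\prod_{i}\frac{\mathbf 1_{d_i=e_i}}{d_i},\qquad
K_j(\mathbf d,\mathbf e)=\frac1{d_je_j}\prod_{i\ne j}\frac{\mathbf 1_{d_i=e_i}}{d_i}\quad(1\le j\le k).
$$
We claim that, for $0\le j\le k$,
$$
\sum_{\mathbf d,\mathbf e}\big|\mathbb E_j(\psi_{\mathbf d}\psi_{\mathbf e})-K_j(\mathbf d,\mathbf e)\big|\ll L^{k_j}/w. \tag{4}
$$

By the Chinese remainder theorem, both quantities are products over $p\mid P$, say $\prod\theta_p$ and $\prod\kappa_p$. Fix $p$ and put $a_i=\mathbf 1_{p\mid d_i}+\mathbf 1_{p\mid e_i}$. Then $\theta_p=\mathbb E_j\prod_i\xi_{p,i}^{a_i}$. In $\kappa_p$, an index $i\ne j$ contributes the factor $1$, $0$ or $1/p$ according as $a_i=0$, $1$ or $2$. If $j\ge1$, the index $j$ contributes $p^{-a_j}$.

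The events $p\mid n+iW$ are disjoint, because $p>k$ and $p\nmid W$. Under $\mathbb E_j$, each event with $i\ne j$ has probability $1/p+O(p^{-2})$, and the event with $i=j$ never occurs. Therefore:

* if $i\neq j$, then $\mathbb E_j\xi_{p,i}=O(p^{-2})$ and $\mathbb E_j\xi_{p,i}^2=1/p+O(p^{-2})$;
* if $j\ge1$, then $\xi_{p,j}=1/p$ on every class averaged by $\mathbb E_j$;
* if $i\ne i'$, then $\mathbb E_j|\xi_{p,i}\xi_{p,i'}|=O(p^{-2})$.

The first two facts give $\theta_p=\kappa_p+O(p^{-2})$ when at most one $a_i$ is nonzero. In all other cases $\kappa_p\le p^{-2}$, and $\theta_p=O(p^{-2})$ by the third fact. So $|\theta_p-\kappa_p|\le C_1p^{-2}$ always, for some constant $C_1$. Since $\kappa_p\ge0$, it follows that
$$
\Big|\prod\theta_p-\prod\kappa_p\Big|\le\prod(\kappa_p+C_1p^{-2})-\prod\kappa_p .
$$

Summing over $(\mathbf d,\mathbf e)$ means choosing, independently for each $p$, which of the $2k$ entries it divides. Over these $4^k$ choices, $\kappa_p$ sums to $(1+1/p)^{k_j}$. Hence the left side of (4) is at most
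$$
\prod_{p\mid P}\Big(\Big(1+\frac1p\Big)^{k_j}+\frac{4^kC_1}{p^2}\Big)-L^{k_j}
\le L^{k_j}\big(e^{4^kC_1/w}-1\big),
$$
which proves (4).

### Step 3: the main terms

The squarefree integers coprime to $W$ have density
$$
\delta=\frac{\varphi(W)}W\prod_{p>w}(1-p^{-2})\ge\frac{\varphi(W)}{2W}.
$$
Put $\ell=\delta u$. By the definition of $u$ and by Mertens' theorem,
$$
\ell\ge\frac{\varphi(W)\log X}{30kW},\qquad L\ll\frac{\varphi(W)}W\log R\ll\ell. \tag{5}
$$

For fixed $0\le s<t\le3k$, partial summation shows that the sum of $1/d$ over $d\mid P$ with $s<(\log d)/u\le t$ is $(t-s+o(1))\ell$. The function $G$ is symmetric and Riemann integrable. Approximating by step functions therefore gives
$$
\sum_{\mathbf d,\mathbf e}y_{\mathbf d}y_{\mathbf e}K_0(\mathbf d,\mathbf e)=(I+o(1))\ell^k,\qquad
\sum_{\mathbf d,\mathbf e}y_{\mathbf d}y_{\mathbf e}K_j(\mathbf d,\mathbf e)=(J+o(1))\ell^{k+1}
$$
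for $1\le j\le k$. By (4) and (5),
$$
\mathbb E_0F^2=\big(I+O(1/w)+o(1)\big)\ell^k,\qquad
\mathbb E_jF^2=\big(J+O(1/w)+o(1)\big)\ell^{k+1}.
$$

Now fix $w$ large enough in terms of $m$. Then (2), (3), (5) and the prime number theorem give, for large $X$ and $1\le j\le k$,
$$
S_0\le\frac{2X\ell^k}W,\qquad
S_j\ge\frac M4\cdot\frac{X\ell^{k+1}}{\varphi(W)\log X}\ge\frac mk\cdot\frac{2X\ell^k}W .
$$

### Step 4: counting

Let $\nu(n)$ be the number of primes among $n+W,\dots,n+kW$. For large $X$,
$$
\sum_{n\in\mathcal N}(\nu(n)-m+1)F(n)^2=\sum_{j=1}^kS_j-(m-1)S_0\ge\frac{2X\ell^k}W\ge X .
$$
Only those $n$ with $\nu(n)\ge m$ contribute positively. Each contributes at most $kF(n)^2$. The standard bound $\omega(n)\ll\log n/\log_2n$ gives
$$
|F(n)|\ll\prod_{i=1}^k\prod_{p\mid P}\big(1+|\xi_{p,i}(n)|\big)\le L^k\prod_{i=1}^k2^{\omega(n+iW)}\le X^{O(1/\log_2X)}.
$$
So $\nu(n)\ge m$ for at least $X^{1-O(1/\log_2X)}$ integers $n\in\mathcal N$. This proves Lemma B with $D=kW$. ∎
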